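\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bh}{\mathsf{b}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Prm}{\mathrm{P}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
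\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Cutoff for spin systems on dynamical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nearest-neighbour Glauber dynamics on the $d$-dimensional torus of side $N$, whose edges perform dynamical percolation with density $p$ and speed $\lambda$. Stauffer and Vavtar proved that this non-reversible chain mixes in time of order $\lambda^{-1}\log N$ when $p<p_c$ and $\lambda$ is small, and asked whether it has a cutoff for fixed $\lambda$. We show that it does. Under their hypotheses the mixing time is $\frac{d}{2\lambda}\log N+O(1/\lambda)$, and this window is optimal. For monotone systems with weak spatial mixing on average, the same holds at every density. We also treat arbitrary speeds. For small $p$ there is cutoff for all potentials and all $\lambda$. For a homogeneous monotone system and any $p$ and $\lambda$, either there is cutoff at a time of order $\log N$, or the mixing time is at least of order $N/\log N$.
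\end{abstract}

\section{Introduction}

Fix $d\geq1$ and a finite set $S$. Let $V=\T_N^d$, $N\geq3$, be the discrete torus and $E$ its set of nearest-neighbour edges. Each $e\in E$ carries a symmetric potential $\Phi_e:S\times S\to\R$, which may depend on $e$ and on $N$. Given $p\in(0,1)$ and $\lambda>0$, the \textit{spin system on dynamical percolation} of Stauffer and Vavtar \cite{SV} is the Markov chain $X_t=(\sigma_t,\eta_t)$ on $S^V\times\{0,1\}^E$ with the following moves.
\begin{itemize}
\item[(i)] Each edge is \textit{refreshed} at rate $\lambda$. It then becomes open (state $1$) with probability $p$, and closed otherwise.
\item[(ii)] Each site $x$ \textit{rings} at rate $1$. It then draws a new spin from the law
$$\mu^x_{\sigma,\eta}(s)~\propto~\exp\Big(-\sum_{y:\,xy\in E}\eta(xy)\,\Phi_{xy}(s,\sigma(y))\Big),$$
where $(\sigma,\eta)$ is the current state.
\end{itemize}
The main example is the Ising model, with $S=\{-1,1\}$ and $\Phi_e(s,s')=-\beta ss'$. The \textit{environment} $(\eta_t)$ is a Markov chain by itself, reversible for the product measure $\P_p$. The joint chain is irreducible, but in general it is not reversible and its invariant measure $\pi$ is not explicit.

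\paragraph{Mixing time and main results.}
Write $\Prm_z^t$ for the law of $X_t$ started from $z$, and $\Psf_\zeta^t$ for the law of $\eta_t$ started from $\zeta$. Put
$$\D(t):=\max_z\|\Prm_z^t-\pi\|_\TV,\qquad \D^\env(t):=\max_\zeta\|\Psf_\zeta^t-\P_p\|_\TV,$$
and $t_\mix(\kappa):=\inf\{t:\D(t)\leq\kappa\}$. There is \textit{cutoff with window} $O(w_N)$ if $w_N=o(t_\mix(1/4))$ and $t_\mix(\kappa)-t_\mix(1-\kappa)=O(w_N)$ for each $\kappa\in(0,1/2)$.

Let $h(a)$ be the supremum, over $N$ and over connected subgraphs of $\T_N^d$ with at most $a$ vertices, of the $1/4$-mixing time of the ordinary Glauber dynamics on the subgraph. The hypothesis of \cite{SV} is
\begin{equation}\tag{H}\label{H}
h(a)<\infty\quad\text{for every }a.
\end{equation}
It holds whenever the potentials are uniformly bounded. Let $p_c$ be the bond percolation threshold of $\Z^d$. For $p<p_c$ and small $\lambda$, Theorem 1.1 of \cite{SV} determines $t_\mix(\kappa)$ up to a constant factor, and gives cutoff if $\lambda=\lambda_N\to0$. Cutoff for fixed $\lambda$ is left open in \cite[Remark 1.4]{SV}. Our first theorem answers this question. Set
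$$t_\star~:=~\frac1{2\lambda}\log|E|~=~\frac{1}{2\lambda}\log(dN^d).$$

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $p<p_c$, and assume \eqref{H}.
\begin{itemize}
\item[(i)] There exist $C,\lambda_0,N_0>0$ such that, for all $\lambda<\lambda_0$, $N\geq N_0$ and $s\geq0$,
$$\D(t_\star+s/\lambda)\leq Ce^{-s}\qquad\text{and}\qquad \D(t_\star-s/\lambda)\geq1-Ce^{-2s},$$
the latter provided $s\leq\lambda t_\star$. In particular, for each fixed $\lambda<\lambda_0$ there is cutoff, and
$$t_\mix(\kappa)~=~\frac d{2\lambda}\log N+O_\kappa\Big(\frac1\lambda\Big).$$
\item[(ii)] For every $\varepsilon>0$ there exist $\lambda_1,N_1>0$ such that $0\leq\D(t)-\D^\env(t)\leq\varepsilon$ for all $\lambda<\lambda_1$, $N\geq N_1$ and $t\geq0$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $\chi_*^2:=\max\{\frac p{1-p},\frac{1-p}p\}$ and let $Z$ be a standard Gaussian. As recalled in Section \ref{sec:prelim},
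\begin{equation}\label{eq:profile}
\lim_{N\to\infty}\D^\env(t_\star+s/\lambda)~=~\Psi(s)~:=~\P\big(|Z|\leq\tfrac12\chi_*e^{-s}\big),\qquad s\in\R.
\end{equation}
Since $\D\geq\D^\env$ and $\Psi>0$, the window $1/\lambda$ in (i) cannot be improved. By (ii), if $\lambda_N\to0$ at any rate, then $\Psi$ is also the limit profile of the joint chain.
\end{remark}

Next we remove the restriction $p<p_c$. Call the system \textit{monotone} if $S$ can be identified with $\{1,\dots,|S|\}$ so that $\mu^x_{\sigma,\eta}$ is stochastically increasing in $\sigma$, for all $x$ and $\eta$. For such a system, let $\mu^\pm_{\Lambda,\eta}$ be the Gibbs measures on $\Lambda\subseteq V$ in the fixed environment $\eta$, with maximal and minimal boundary condition. Put
$$\Delta_\eta(x,\Lambda)~:=~\mu^+_{\Lambda,\eta}[\sigma(x)]-\mu^-_{\Lambda,\eta}[\sigma(x)].$$
Let $B(x,n)$ be the $\ell^\infty$-ball in $V$. We say that \textit{weak mixing holds on average} if, for some $C,c>0$,
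\begin{equation}\tag{WM}\label{WM}
\E_p\big[\Delta_\eta(x,B(x,n))\big]\leq Ce^{-cn}\quad\text{for all }N,x,n.
\end{equation}

\begin{theorem}\label{thm:allp}
Let $p\in(0,1)$. Both conclusions of Theorem \ref{thm:main} hold for every monotone system with uniformly bounded potentials that satisfies \eqref{WM}. In particular, they hold for the Ising model in $d\geq2$ whenever
$$p\tanh\beta<\tanh\beta_c(d)\qquad\text{or}\qquad p(1-e^{-2\beta})<p_c.$$
\end{theorem}

This covers every density when $\beta\leq\beta_c(d)$. It also covers part of the region $p>p_c$, $\beta>\beta_c(d)$, where the environment percolates and contains arbitrarily large low-temperature boxes.

Our last theorem makes no assumption on the speed.

\begin{theorem}\label{thm:alllambda}
Fix any $\lambda>0$. There exist $p_0,c_1>0$, depending only on $d$, with the following properties.
\begin{itemize}
\item[(i)] If $p\leq p_0$, then for arbitrary potentials, with or without \eqref{H}, we have $t_\mix(\kappa)=\Theta(\log N)$ and there is cutoff with window $O(\log\log N)$.
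\item[(ii)] Let $p\in(0,1)$, and suppose that the system is monotone and that $\Phi_e$ depends neither on $e$ nor on $N$. Then either the conclusion of (i) holds, or $t_\mix(1/4)\geq c_1N/\log N$ for all large $N$.
\end{itemize}
\end{theorem}

Thus, for the Ising model on dynamical percolation, rapid mixing implies cutoff for every choice of $(\beta,p,\lambda)$.

\begin{remark}
Three questions are not settled here. We do not know whether slow mixing can occur for some $p\in(p_0,p_c)$ and some $\lambda$. We expect \eqref{WM} to hold throughout the paramagnetic phase of the dilute Ising model, but do not prove it. For fixed $\lambda$, we determine the limit profile only up to an error that vanishes as $\lambda\to0$.
\end{remark}

\paragraph{Discussion of the proof.}
The argument of \cite{SV} first lets the environment mix and then couples the spins. By \cite[Theorem 4.1]{SV}, the second stage typically takes a further time of order $\log N$, so it cannot give cutoff at fixed $\lambda$.

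We instead explore backwards from time $t$, revealing only the part of the environment that is needed to compute $X_t$. Each edge $e$ is then read down to a random depth $\rho_e$. The revealed data have an explicit likelihood ratio with respect to the stationary process. It is a product over the edges of martingales running backwards in time, stopped at the depths $\rho_e$. Its relative entropy is a sum of single-edge terms, so all we need is an exponential moment of $\rho_e$. We obtain this moment from hypercontractivity of the environment.

At arbitrary speed the spins may be slower than the edges, and we do not locate the cutoff. We use the fact that, after an extra time $O(\log\log N)$, the chain depends on its earlier state only through a sparse random set. The logarithm of the Hellinger affinity is additive over distant regions, and this shows that a sparse set carries a vanishing fraction of the information.

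\paragraph{Related works.}
Dynamical percolation goes back to \cite{HPS}. Random walks and the contact process on it were introduced in \cite{PSS} and \cite{LR}. The closest work to ours is \cite{SV}, from which we take the lower bound, the notion of ajar clusters, and the idea of letting small clusters mix while their edges do not move.

Backward exploration is the basis of coupling from the past \cite{PW} and of information percolation \cite{LS16}, which Sly and Yang \cite{SY} recently extended to the Potts model. The sparse sets in Section \ref{sec:speed} are the update supports of Lubetzky and Sly \cite{LS13,LS14}. They proved cutoff with window $O(\log\log N)$ for reversible Glauber dynamics using log-Sobolev inequalities, and Proposition \ref{prop:general} is a non-reversible counterpart of their criterion. Hellinger distance is a standard tool for product chains; see \cite[Chapter 20]{LP} and \cite{CK}. Pedrotti and Salez \cite{PS} bound the cutoff window in terms of a local Poincar\'e constant, which we do not know how to control here. The finite-size argument for Theorem \ref{thm:alllambda}(ii) follows Holley \cite{Hol}. Relaxation in a fixed diluted environment was studied in \cite{CMM,ACCMM}.

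\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $\dist$ for the $\ell^\infty$-distance on $V$. An edge is \textit{in} a set if both of its endpoints are. The constants $C,c>0$ may change from line to line and never depend on $N$.

\paragraph{Graphical representation.}
Attach to every refresh its Bernoulli outcome, and to every ring a uniform variable $U$. At a ring of $x$, the new spin is the $U$-quantile of $\mu^x_{\sigma,\eta}$. This couples all initial states. For a monotone system in a given environment, it preserves the order of spin configurations.

A \textit{chain of length $k$ ending at $x$} during a time interval $I$ is a nearest-neighbour walk $x_0,\dots,x_k=x$ such that $x_1,\dots,x_k$ ring at increasing times in $I$. If the longest such chain has length $k$, then the spin of $x$ at the end of $I$ is determined by the initial spins, the rings and the environment in $B(x,k)$. The expected number of chains of length $k$ is at most $(2d|I|)^k/k!$. Hence, with $v:=2de^2$,
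\begin{equation}\label{eq:speed}
\P(\text{a chain of length $k$ ends at $x$ during $I$})\leq e^{-k}\qquad\text{for }k\geq v|I|.
\end{equation}

\paragraph{The environment.}
Let $\chi(b):=(b-p)/\sqrt{p(1-p)}$ for $b\in\{0,1\}$, so that $\max|\chi|=\chi_*$. Let
$$u=u(t):=|E|^{1/2}e^{-\lambda t},\qquad\text{so that}\qquad u(t_\star+s/\lambda)=e^{-s}.$$
The density of $\Psf^t_\zeta$ with respect to $\P_p$ is
\begin{equation}\label{eq:L0}
L_0(\eta)=\prod_{e\in E}\big(1+e^{-\lambda t}\chi(\zeta(e))\chi(\eta(e))\big),\qquad\text{and}\qquad\E_p[L_0^2]\leq e^{\chi_*^2u^2}.
\end{equation}
In particular $\D^\env(t)\leq Cu$ for $u\leq1$. If $u$ is fixed and $N\to\infty$, then $\log L_0$ is a sum of small independent terms. It is asymptotically Gaussian with mean $-a/2$ and variance $a=e^{-2\lambda t}\sum_e\chi(\zeta(e))^2$. The largest value of $a$ is $\chi_*^2u^2$, and this gives \eqref{eq:profile}, as for the hypercube \cite{DGM}.

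Started from $\zeta\equiv0$, the mean number of open edges differs from its stationary value by $pu|E|^{1/2}$, and both variances are at most $|E|/4$. Projecting on the environment and applying Chebyshev's inequality, we get
\begin{equation}\label{eq:lower}
\D(t)~\geq~\D^\env(t)~\geq~1-\frac2{p^2u^2}.
\end{equation}

\paragraph{A H\"older inequality.}
The operator $\Psf^t$ is the noise operator with parameter $e^{-\lambda t}$. By the hypercontractivity theorem for product spaces \cite[Chapter 10]{OD}, there is $\tau_0=\tau_0(p)$ such that
\begin{equation}\label{eq:hyper}
\|\Psf^tg\|_{L^4(\P_p)}\leq\|g\|_{L^2(\P_p)}\qquad\text{whenever }\lambda t\geq\tau_0.
\end{equation}
The following consequence is in the spirit of the checkerboard estimates of \cite{GRS}.

\begin{lemma}\label{lem:holder}
For each $\tau>0$ there is $q=q(p,\tau)$ with the following property. Let the environment be stationary, and let $I_1,\dots,I_n$ be consecutive time intervals of length $\tau/\lambda$. Let $\xi_1,\dots,\xi_n$ be independent of each other and of the environment. If the event $A_k$ is determined by $\xi_k$ and the environment during $I_k$, then
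$$\P(A_1\cap\dots\cap A_n)\leq\prod_{k=1}^n\P(A_k)^{1/q}.$$
\end{lemma}

\begin{proof}
Suppose first that the intervals are listed in increasing order and separated by gaps of length $t\geq\tau_0/\lambda$. Let $g_k$ be the probability of $A_k\cap\dots\cap A_n$ as a function of the environment at the start of $I_k$, and let $g_{n+1}=1$. If $I_k=[a,b]$, then
$$g_k(\eta_a)=\E\big[\mathbf 1_{A_k}\,(\Psf^tg_{k+1})(\eta_b)\,\big|\,\eta_a\big].$$
By H\"older's inequality and \eqref{eq:hyper}, $\|g_k\|_2\leq\P(A_k)^{1/4}\|g_{k+1}\|_2$. This gives the bound with $q=4$.

For consecutive intervals, split the indices into residue classes modulo $m:=1+\lceil\tau_0/\tau\rceil$. The first case applies to each class. The geometric mean of the $m$ bounds gives the claim with $q=4m$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:allp}}\label{sec:slow}

Both theorems follow from one criterion, which concerns a single time interval of length $\tau/\lambda$. An \textit{environment path} $\omega$ is a right-continuous map $[0,\tau/\lambda]\to\{0,1\}^E$ with finitely many jumps.

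\begin{definition}
A \textit{local representation} consists of a random variable $\xi$, independent of the environment, and measurable maps $F(\sigma,\omega,\xi)\in S^V$ and $r_x(\omega,\xi)\in\{0,1,\dots\}$, $x\in V$, such that:
\begin{itemize}
\item[(R1)] For fixed $\sigma$ and $\omega$, the law of $F(\sigma,\omega,\xi)$ is that of $\sigma_{\tau/\lambda}$ given $\sigma_0=\sigma$ and the environment path $\omega$.
\item[(R2)] If $(\sigma',\omega')$ agrees with $(\sigma,\omega)$ on the sites and edges in $B(x,r_x(\omega,\xi))$, then $r_x(\omega',\xi)=r_x(\omega,\xi)$ and $F(\sigma',\omega',\xi)(x)=F(\sigma,\omega,\xi)(x)$.
\end{itemize}
We say that $x$ \textit{remembers} if the map $\sigma\mapsto F(\sigma,\omega,\xi)(x)$ is not constant.
\end{definition}

\begin{proposition}\label{prop:criterion}
Suppose that the following holds for each sufficiently small $\tau\in(0,1]$. For all small $\lambda$ and all $N$ there is a local representation such that, in the stationary environment,
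\begin{equation}\label{eq:criterion}
\P(r_x\geq n)\leq C_\tau e^{-n/(C_\tau\ell_\lambda)}\quad\text{and}\quad\P(x\text{ remembers})\leq\delta_\lambda\qquad\text{for all }x,n.
\end{equation}
Here $C_\tau$ depends on neither $N$ nor $\lambda$. The numbers $\ell_\lambda\geq1$ and $\delta_\lambda$ do not depend on $N$, and $\ell_\lambda^A\delta_\lambda\to0$ as $\lambda\to0$, for every $A$. Then conclusions (i) and (ii) of Theorem \ref{thm:main} hold.
\end{proposition}

We prove the proposition in Section \ref{subsec:explore}, and check its hypothesis in Sections \ref{subsec:sub} and \ref{subsec:wm}.

\subsection{Backward exploration and its likelihood ratio}\label{subsec:explore}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
In this proof, $C$ depends only on $p$. Fix $\tau$ and $t$, and put $T:=\lambda t$ and $T_0:=\log(2\chi_*^2)$. Assume $T\geq T_0+1$, and let $K:=\lfloor(T-T_0)/\tau\rfloor\geq1$.

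We run the chain on $[-t,0]$. Let $\Q$ be the stationary law, with expectation $\E$, and let $\Q'$ be the law started from $(\sigma,\zeta)$ at time $-t$. For $1\leq k\leq K$ put $I_k:=[-k\tau/\lambda,-(k-1)\tau/\lambda]$, and let $\omega_k$ be the environment during $I_k$. Under both laws, we move the spins across $I_k$ with the map $F(\cdot,\omega_k,\xi_k)$, where the $\xi_k$ are independent copies of $\xi$. By (R1), the law of $X_0$ is $\pi$ under $\Q$ and $\Prm^t_{\sigma,\zeta}$ under $\Q'$.

\medskip\noindent\textbf{Step 1: the exploration.}
Let $H_0:=V$. For $1\leq k\leq K$ write $B_x^k:=B(x,r_x(\omega_k,\xi_k))$, and define
$$H_k:=\bigcup\big\{B_x^k:\ x\in H_{k-1},\ x\text{ remembers in }I_k\big\}.$$
An edge is \textit{read at step $k$} if it is in $B_x^k$ for some $x\in H_{k-1}$. Let $\rho_e$ be the last step at which $e$ is read, or $0$ if there is none. Let $\A:=\{H_K=\emptyset\}$.

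By (R2), the spins on $H_{k-1}$ at the end of $I_k$ are determined by $\xi_k$, the edges read at step $k$, and the spins on $H_k$ at the start of $I_k$. So on $\A$, the state $X_0$ is a function of the $\omega_k$ and $\xi_k$ alone, and this function is the same under both laws.

For $\bn\in\{0,\dots,K\}^E$, let $\F_\bn$ be generated by $\xi_1,\dots,\xi_K$ and by the path of each edge $e$ on $[-n_e\tau/\lambda,0]$. Suppose that we alter the environment, but keep the path of each $e$ on $[-\rho_e\tau/\lambda,0]$. By (R2) and induction on $k$, this changes neither the sets $H_k$, nor $\rho=(\rho_e)_e$, nor the value of $X_0$ on $\A$. Therefore, for every set $G$ of states,
\begin{equation}\label{eq:stopping}
\{\rho=\bn\}\in\F_\bn\qquad\text{and}\qquad\{\rho=\bn\}\cap\A\cap\{X_0\in G\}\in\F_\bn.
\end{equation}

\medskip\noindent\textbf{Step 2: the exploration is shallow.}
Let $q$ be as in Lemma \ref{lem:holder}, and put
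$$f(n):=\min\{1,C_\tau e^{-n/(C_\tau\ell_\lambda)}\},\qquad \Theta:=\sum_{z\in\Z^d}f(\|z\|_\infty)^{1/(2q)},\qquad\theta:=\delta_\lambda^{1/(2q)}\Theta.$$
For fixed $\tau$ we have $1\leq\Theta=O(\ell_\lambda^d)$, so $\Theta\theta\to0$ as $\lambda\to0$. From now on, take $\lambda$ so small that $2\Theta\theta\leq\gamma:=\tau e^{-3}$.

If $y\in H_k$, there are sites $x_0,\dots,x_k=y$ such that, for each $j$, the site $x_{j-1}$ remembers in $I_j$ and $x_j\in B^j_{x_{j-1}}$. The $j$th event has $\Q$-probability at most $\big(\delta_\lambda f(\dist(x_{j-1},x_j))\big)^{1/2}$. Applying Lemma \ref{lem:holder} and summing over $x_0,\dots,x_{k-1}$ gives $\Q(y\in H_k)\leq\theta^k$. In the same way, a given edge is read at step $k$ with probability at most $\Theta\theta^{k-1}$. For $k\geq2$ it follows that $\Q(\rho_e\geq k)\leq2\Theta\theta^{k-1}\leq\gamma^{k-1}$. Since $K\geq K\tau\geq T-T_0-1$, we conclude that
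\begin{equation}\label{eq:tails}
\Q(\rho_e\geq k)\leq\gamma^{k-1}\quad(k\geq1),\qquad\quad\Q(\A^c)\leq N^d\gamma^K\leq C\tau u^2.
\end{equation}

\medskip\noindent\textbf{Step 3: change of measure.}
For $0\leq n\leq K$ put
$$M_e(n):=1+e^{n\tau-T}\chi(\zeta(e))\,\chi(\eta_{-n\tau/\lambda}(e)).$$
By the choice of $K$, we have $M_e(n)\in[1/2,3/2]$. The edges are independent Markov chains, so the density of $\Q'$ with respect to $\Q$ on $\F_\bn$ is $\prod_eM_e(n_e)$. Define
$$L:=\prod_eM_e(\rho_e),$$
and note that $\prod_eM_e(0)=L_0(\eta_0)$, which we abbreviate to $L_0$. Summing over $\bn$ and using \eqref{eq:stopping}, we obtain
$$\E[L\mid\eta_0]=L_0,\qquad\Q'(\A,\,X_0\in G)=\E[L;\,\A,\,X_0\in G].$$
Hence $\pi(G)-\Prm^t_{\sigma,\zeta}(G)\leq\Q(\A^c)+\E[(1-L)^+]$ for every $G$. Since $\E L=1$, the last term equals $\frac12\E|L-1|$. Moreover $\frac12\E|L_0-1|\leq\D^\env(t)$. Thus
\begin{equation}\label{eq:split}
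\|\Prm^t_{\sigma,\zeta}-\pi\|_\TV~\leq~\D^\env(t)+\Q(\A^c)+\tfrac12\E|L-L_0|.
\end{equation}

\medskip\noindent\textbf{Step 4: an entropy bound.}
Fix $e$. Let $\G_n$ be the $\sigma$-algebra $\F_\bn$ with $n_e=n$ and all other coordinates equal to $K$. By \eqref{eq:stopping}, $\rho_e$ is a $(\G_n)$-stopping time. Under $\Q$ the edge $e$ is reversible, so
$$\E\big[\chi(\eta_{-k\tau/\lambda}(e))\,\big|\,\G_{k-1}\big]=e^{-\tau}\chi(\eta_{-(k-1)\tau/\lambda}(e)).$$
Therefore $M_e$ is a $(\G_n)$-martingale. The edge changes during $I_k$ with conditional probability at most $\tau$, so the $k$th increment of $M_e$ has conditional variance at most $C\tau e^{2k\tau-2T}$. By \eqref{eq:tails},
$$\E\big[(M_e(\rho_e)-M_e(0))^2\big]~\leq~C\tau e^{-2T}\sum_{k\geq1}e^{2k\tau}\gamma^{k-1}~\leq~C\tau e^{-2T}.$$
For $y,y_0\geq1/2$ we have $-\log(y/y_0)\leq-(y-y_0)/y_0+2(y-y_0)^2$. Take $y=M_e(\rho_e)$ and $y_0=M_e(0)$. The linear term has mean zero by optional stopping. Summing over $e$ gives
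$$\E[-\log(L/L_0)]\leq C\tau u^2.$$
Conditionally on $\eta_0$, the ratio $L/L_0$ is a probability density. Pinsker's inequality therefore gives
$$\E\big[|L/L_0-1|\,\big|\,\eta_0\big]^2\leq2\,\E\big[-\log(L/L_0)\,\big|\,\eta_0\big].$$
By Cauchy--Schwarz and \eqref{eq:L0}, we get $\E|L-L_0|\leq C\sqrt\tau\,u\,e^{\chi_*^2u^2/2}$. Together with \eqref{eq:tails} and \eqref{eq:split}, this yields
\begin{equation}\label{eq:key}
\D(t)~\leq~\D^\env(t)+C\sqrt\tau\,(u+u^2)\,e^{\chi_*^2u^2/2}
\end{equation}
whenever $\lambda t\geq T_0+1$ and $\lambda$ is below a threshold that depends on $\tau$ but not on $N$ or $t$.

\medskip\noindent\textbf{Step 5: conclusion.}
For (i), fix one admissible $\tau$. If $N$ is large and $t\geq t_\star$, then $\lambda t\geq T_0+1$ and $u\leq1$, so \eqref{eq:key} gives $\D(t)\leq Cu$. The lower bound is \eqref{eq:lower}.

For (ii), choose $u_0$ with $2/(pu_0)^2\leq\varepsilon$. When $u\geq u_0$, the claim follows from \eqref{eq:lower}. When $u\leq u_0$, we have $\lambda t\geq T_0+1$ for large $N$. The claim then follows from \eqref{eq:key}, on choosing first $\tau$ and then $\lambda$ small.
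\end{proof}

\subsection{Subcritical environment}\label{subsec:sub}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau\leq(p_c-p)/2$, and let $\lambda$ be so small that $w:=\lambda^{-1/2}\leq\tau/\lambda$.

Let $\C$ be a connected subgraph with at most $a$ vertices. Let $P$ be the transition matrix of its Glauber dynamics over time $w$, and $\pi_\C$ its Gibbs measure. Then
$$\sum_{\sigma'}\min_\sigma P(\sigma,\sigma')~\geq~1-\sum_\sigma\|P(\sigma,\cdot)-\pi_\C\|_\TV~\geq~1-|S|^a\,2^{1-w/h(a)}.$$
So there is a random map $G_\C$ on the spin configurations of $\C$ such that $G_\C(\sigma)\sim P(\sigma,\cdot)$ for each $\sigma$, and $G_\C$ is constant with at least this probability. Let $\xi$ consist of the marked rings in $[0,\tau/\lambda]$ and of independent maps $G_\C$, one for each connected subgraph.

Let $J$ be the final subinterval of $[0,\tau/\lambda]$ of length $w$. Call an open cluster at the start of $J$ \textit{frozen} if no edge touching it changes during $J$. To define $F$, use the graphical representation until the start of $J$. Then apply $G_\C$ on each frozen cluster $\C$, and continue with the graphical representation on the remaining sites. During $J$ no open edge leaves a frozen cluster, so (R1) holds.

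As in \cite{SV}, call an edge \textit{ajar} if it is open at some time in $[0,\tau/\lambda]$. Let $r_x$ be one plus the largest distance from $x$ to a site of its ajar cluster. This cluster, and the restriction of $F$ to it, are determined by $\xi$, its initial spins and the edges touching it. So (R2) holds.

The ajar edges form a Bernoulli percolation of density at most $p+\tau<p_c$. The radius of a subcritical cluster in $\Z^d$ has an exponential tail \cite[Theorem 5.4]{Gri}, and balls of radius less than $N/2-1$ in $V$ are copies of boxes in $\Z^d$. Hence the first bound in \eqref{eq:criterion} holds with $\ell_\lambda=1$.

Finally, $x$ does not remember if its cluster $\C$ at the start of $J$ is frozen and $G_\C$ is constant. Thus, for every $a$,
$$\P(x\text{ remembers})~\leq~\sup_N\P_p(|V(\C)|>a)+2da\lambda w+|S|^a\,2^{1-w/h(a)}.$$
Letting $\lambda\to0$ and then $a\to\infty$ shows that we may take $\delta_\lambda\to0$. Proposition \ref{prop:criterion} now applies.
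\end{proof}

\subsection{Weak mixing on average}\label{subsec:wm}

Consider a monotone system in a \textit{fixed} environment $\eta$. Let $\sigma^\pm_t$ be the copies started from the maximal and minimal configurations, and put
$$\psi_\eta(x,t):=\E[\sigma^+_t(x)-\sigma^-_t(x)],\qquad m(t):=\sup_{N,x}\E_p[\psi_\eta(x,t)].$$
Note that $\psi_\eta(x,t)$ bounds the probability that the spin of $x$ at time $t$ depends on the initial spins.

\begin{lemma}\label{lem:static}
Under the hypotheses of Theorem \ref{thm:allp}, $m(t)=O(t^{-A})$ for every $A$.
\end{lemma}

Sharper estimates of this kind are known under related conditions \cite{CMM,ACCMM}. Appendix \ref{app} proves the form that we need, and verifies \eqref{WM} for the Ising model in the stated range.

\begin{proof}[Proof of Theorem \ref{thm:allp}]
Let $F$ be given by the graphical representation, and let $r_x$ be the length of the longest chain ending at $x$ during $[0,\tau/\lambda]$. Then (R1) and (R2) hold. By \eqref{eq:speed}, $\P(r_x\geq n)\leq e^{v-\lambda n}$ for $\lambda\leq1$, so we may take $\ell_\lambda=1/\lambda$. It remains to show that $x$ remembers with probability $O(\lambda^A)$ for every $A$.

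Fix $k\in\N$, and put $w:=\lambda^{-1/(2d+2)}$ and $n:=\lceil vkw\rceil$. For small $\lambda$, let $J_1,\dots,J_k$ be the last $k$ consecutive subintervals of length $w$ of $[0,\tau/\lambda]$. Consider the following events.
\begin{itemize}
\item[(a)] No chain of length $n$ during $J_1\cup\dots\cup J_k$ ends in $B(x,n)$.
\item[(b)] For some $j$, no edge in $B(x,2n)$ is refreshed during $J_j$.
\item[(c)] For every $j$, if the rings of $J_j$ are applied with the environment held at its value at the start of $J_j$, then the two extremal copies agree on $B(x,n)$ at the end of $J_j$.
\end{itemize}
Suppose that all three occur, and take $j$ as in (b). By (a) and (b), holding the environment fixed during $J_j$ does not affect the spins in $B(x,n)$ at the end of $J_j$. By (c), these spins do not depend on the initial spins. By (a), neither does the final spin of $x$. Hence
$$\P(x\text{ remembers})~\leq~(2n+1)^de^{-n}+\big(d(4n+1)^d\lambda w\big)^k+k(2n+1)^dm(w).$$
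Since $\lambda w^{d+1}=\lambda^{1/2}$, Lemma \ref{lem:static} shows that the right-hand side is $O_k(\lambda^{k/2})$. As $k$ is arbitrary, Proposition \ref{prop:criterion} applies.
\end{proof}

\section{Cutoff at arbitrary speed}\label{sec:speed}

In this section $p$ and $\lambda$ are fixed, and constants may depend on them. Let $X_t(x)$ consist of the spin at $x$ and the states of the $d$ edges leaving $x$ in the positive directions. The graphical representation defines a random map $X_0\mapsto X_t$. Put
$$\varphi_N(t):=\max_x\P\big(\text{the map }X_0\mapsto X_t(x)\text{ is not constant}\big).$$
This is non-increasing in $t$, and $\D(t)\leq N^d\varphi_N(t)$.

\begin{proposition}\label{prop:general}
Suppose that there are $C_0,c_0>0$ such that
\begin{equation}\label{eq:coalesce}
\varphi_N(t)\leq C_0e^{-c_0t}\qquad\text{for all $t\geq0$ and all large $N$.}
\end{equation}
Then $t_\mix(\kappa)=\Theta(\log N)$ for each $\kappa\in(0,1)$. Moreover, for each $\kappa\in(0,1/2)$ and all large $N$,
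$$t_\mix(\kappa)-t_\mix(1-\kappa)\leq\frac{4d}{c_0}\log\log N.$$
\end{proposition}

\subsection{Sparse sets carry little information}

For $r\geq1$, let $X^{[r]}_t(x)$ be the value of $X_t(x)$ obtained by ignoring the updates of all sites and edges not in $B(x,r)$. It is a function of the updates in $B(x,r)$ and of $X_0$ on $B(x,r+1)$. Unless a chain of length $r$ ends at $x$, it equals $X_t(x)$ for every $X_0$.

\begin{proof}[Proof of Proposition \ref{prop:general}]
Let $t_1:=(2d/c_0)\log N$. Then $\D(t_1)\leq C_0N^{-d}$, and together with \eqref{eq:lower} this gives the order of the mixing time.

Let $r:=\lceil vt_1+2d\log N\rceil$. By \eqref{eq:speed}, at any given time up to $t_1$ the fields $X^{[r]}$ and $X$ coincide, except with probability $N^{-d}$. Put $t:=t_\mix(1-\kappa)\leq t_1$ and fix an initial state $z$. Let $\mu$ and $\nu$ be the laws of $X^{[r]}_t$ and $X^{[r]}_{t_1}$ started from $z$. Uniformly in $z$,
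\begin{equation}\label{eq:approx}
\|\mu-\Prm_z^t\|_\TV+\|\nu-\pi\|_\TV=o(1).
\end{equation}
So $\|\mu-\nu\|_\TV\leq1-\kappa/2$ for large $N$. Under both $\mu$ and $\nu$, restrictions to sets at mutual distance more than $2r$ are independent.

\medskip\noindent\textbf{Step 1: local affinities.}
For $A\subseteq V$, let $\mu_A,\nu_A$ be the marginals on $A$, and define
$$\bh(A):=-\log\sum_a\sqrt{\mu_A(a)\nu_A(a)}.$$
By Cauchy--Schwarz, $\bh$ is increasing in $A$ and $\|\mu_A-\nu_A\|_\TV^2\leq1-e^{-2\bh(A)}\leq2\bh(A)$. By independence, $\bh$ is additive over sets at mutual distance more than $2r$. Since $\sqrt{\mu\nu}\geq\min\{\mu,\nu\}$, we also have $\bh(V)\leq\log(2/\kappa)$.

Let $j:=\lceil2d\log N\rceil$ and $R:=10rj=O(\log^2N)$. Colour $V$ greedily with $(4R+4r+1)^d$ colours, so that sites of the same colour are more than $2R+2r$ apart. For each colour, the sum of $\bh(B(y,R))$ over the sites $y$ of that colour is at most $\bh(V)$. Hence
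\begin{equation}\label{eq:budget}
\sum_{y\in V}\bh(B(y,R))~\leq~C(\log N)^{2d}\log(2/\kappa).
\end{equation}

\medskip\noindent\textbf{Step 2: the support is sparse.}
Let $s:=(4d/c_0)\log\log N$, and take a fresh set of updates on $[0,s]$. Call $x$ \textit{active} if $X^{[r]}_s(x)$ is a non-constant function of $X_0$. This has probability at most $\varphi_N(s)+e^{-r}\leq C(\log N)^{-4d}$. Let $W$ be the union of the balls $B(x,r+1)$ over active $x$. Then
\begin{equation}\label{eq:sparse}
\P(y\in W)\leq C(\log N)^{-3d}\qquad\text{for every }y.
\end{equation}
Given the updates, $X^{[r]}_s$ is a function of the restriction of $X_0$ to $W$. Therefore
\begin{equation}\label{eq:support}
\|\mu\Prm^s-\nu\Prm^s\|_\TV~\leq~2N^{-d}+\E\|\mu_W-\nu_W\|_\TV.
\end{equation}

Split $W$ into classes by linking sites at distance at most $2r$. Let $\mathcal E$ be the event that each class has diameter at most $R$. Suppose that the class of $y$ leaves $B(y,R)$. Then for each $0\leq i<j$ it contains a site whose distance from $y$ lies in $[10ri+4r,10ri+6r]$. So there is an active site whose distance from $y$ lies in $[10ri+2r,10ri+8r]$. These $j$ annuli are more than $2r$ apart, so they contain active sites independently. Each does so with probability at most $C(2R+1)^d(\log N)^{-4d}\leq1/e$. A union bound over $y$ gives $\P(\mathcal E^c)\leq N^de^{-j}\leq N^{-d}$.

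\medskip\noindent\textbf{Step 3: conclusion.}
On $\mathcal E$, additivity over the classes and monotonicity give $\bh(W)\leq\sum_{y\in W}\bh(B(y,R))$. By \eqref{eq:budget} and \eqref{eq:sparse},
$$\E[\bh(W);\,\mathcal E]\leq C(\log N)^{-d}\log(2/\kappa).$$
So the right-hand side of \eqref{eq:support} tends to $0$, uniformly in $z$. By \eqref{eq:approx} and the invariance of $\pi$, we get $\D(t+s)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alllambda}}

In both parts it suffices to establish \eqref{eq:coalesce}.

\begin{proof}[Proof of (i)]
Let $K\geq1$, and cut time into slabs of length $b:=K\max\{1,1/\lambda\}$, numbered $1,2,\dots$. For $k\geq2$, call an edge \textit{live} in slab $k$ if one of the following occurs:
\begin{itemize}
\item it is not refreshed in slab $k-1$;
\item it is refreshed in slab $k-1$, and it is open at some ring of one of its endpoints in slab $k$.
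\end{itemize}
The first event has probability at most $e^{-K}$. The second has probability at most $p\min\{2b,1+\lambda b\}\leq2Kp$. Neither depends on the initial state.

Call $(x,k)$ \textit{bad} if $x$ does not ring in slab $k$, or if $x$ is an endpoint of an edge that is live in slab $k$. This has probability at most
$$\epsilon:=(2d+1)e^{-K}+4dKp.$$
Points of $V\times\N$ at mutual $\ell^\infty$-distance more than $2$ are bad independently.

Suppose that the spin of $x$ at the end of slab $k\geq2$ depends on $X_0$. We claim that a nearest-neighbour path of bad points joins $(x,k)$ to $V\times\{2\}$. First, $(x,k)$ is bad, since otherwise $x$ rings while isolated. So all sites in the cluster $\C$ of $x$ formed by the live edges of slab $k$ are bad in that slab. This proves the claim for $k=2$.

Let $k>2$. During slab $k$, the spins in $\C$ interact only through the edges of $\C$. So there are two possibilities. Some spin in $\C$ may depend on $X_0$ at the end of slab $k-1$, and then we use induction. Otherwise some edge of $\C$ is never refreshed before slab $k$, and then its endpoints are bad in all of the slabs $2,\dots,k$. This proves the claim.

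A self-avoiding path of $k-1$ points contains at least $(k-1)/5^{d+1}$ points at mutual distance more than $2$. Choose $K$ and then $p_0$, depending only on $d$, so that $(2d+2)\epsilon^{1/5^{d+1}}\leq1/e$. Counting paths gives $\varphi_N(kb)\leq e^{-(k-1)}+de^{-\lambda kb}$, and \eqref{eq:coalesce} follows.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $Z_x(t)$ be the set of sites $y$ such that the map $X_0\mapsto X_t(x)$ depends on the coordinate $X_0(y)$. Composing the independent maps of successive time intervals gives
\begin{equation}\label{eq:submult}
\varphi_N(jt)~\leq~\max_x\E|Z_x(jt)|~\leq~\big(\max_x\E|Z_x(t)|\big)^j.
\end{equation}
By \eqref{eq:speed}, for integers $r\geq vt$,
\begin{equation}\label{eq:Z}
\E|Z_x(t)|~\leq~(2r+1)^d\varphi_N(t)+\sum_{k\geq r}(2k+3)^de^{-k}.
\end{equation}

Suppose that the second alternative fails. Then there are arbitrarily large $n$ for which the $1/4$-mixing time on $\T_n^d$ is less than $c_1n/\log n$. For such $n$, put $r:=\lfloor n/2\rfloor-2$ and $t:=r/v$. If $c_1=c_1(d)$ is small enough, submultiplicativity gives $\D(t/2)\leq n^{-2d}$ on $\T_n^d$. Consequently, from any initial environment, the two extremal spin copies satisfy
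$$\P\big(\sigma^+_{t/2}(x)\neq\sigma^-_{t/2}(x)\big)~\leq~\E\big[\sigma^+_{t/2}(x)-\sigma^-_{t/2}(x)\big]~\leq~2|S|n^{-2d}.$$
Except with probability $dn^de^{-\lambda t/2}$, all edges are refreshed by time $t/2$. After that, the environment does not depend on $X_0$, and every spin copy lies between the extremal copies started at time $t/2$. Hence
$$\varphi_n(t)\leq2|S|n^{-2d}+dn^de^{-\lambda t/2}.$$

For $N\geq n$, the ball $B(x,r+1)$ and its potentials are the same in $\T_N^d$ and in $\T_n^d$. Comparing both chains with $X^{[r]}_t(x)$ gives $\varphi_N(t)\leq\varphi_n(t)+2e^{-r}$. So, for one sufficiently large $n$, the right-hand side of \eqref{eq:Z} is at most $1/2$ for all $N\geq n$. Now \eqref{eq:submult} gives \eqref{eq:coalesce}.
\end{proof}

\appendix

\section{Relaxation in a fixed environment}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:static}]
We omit $\eta$ from the notation, and $c$ denotes the constant in \eqref{WM}. Call a quantity \textit{negligible} if it is $O(t^{-A})$ for every $A$, uniformly in $N$ and $x$.

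\medskip\noindent\textbf{Step 1: a recursion.}
The following inequality is essentially due to Martinelli and Olivieri \cite{MO}. For any set $B\ni x$,
\begin{equation}\label{eq:MO}
\psi(x,s+s')~\leq~\psi(x,s')\sum_{y\in B}\psi(y,s)+\Delta(x,B).
\end{equation}
To prove it, run a stationary copy between $\sigma^-$ and $\sigma^+$. The event that $\sigma_s^+$ and $\sigma_s^-$ differ somewhere on $B$ has probability at most $\sum_{y\in B}\psi(y,s)$. By the Markov property and monotonicity, it contributes at most the first term.

Off this event, both extremal copies agree with the stationary copy on $B$ at time $s$. From then on they lie between the two dynamics in $B$, with maximal and minimal boundary condition, started from the stationary copy. The initial law of these two dynamics is stochastically between $\mu_B^-$ and $\mu_B^+$. So their expected difference at $x$ is at most $\Delta(x,B)$ at all times. This proves \eqref{eq:MO}.

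\medskip\noindent\textbf{Step 2: iteration.}
Let $n:=\lceil\log^2t\rceil$ and $t_0:=t/n$. Suppose that every $y\in B(x,n^2)$ satisfies
\begin{equation}\label{eq:two}
\Delta(y,B(y,n))\leq e^{-cn/2}\qquad\text{and}\qquad\psi(y,t_0)\leq\tfrac12(2n+1)^{-d}.
\end{equation}
Let $a_j$ be the maximum of $\psi(\cdot,jt_0)$ over $B(x,n(n-j))$. By \eqref{eq:MO}, $a_{j+1}\leq a_j/2+e^{-cn/2}$. Hence $\psi(x,t)=a_n\leq|S|2^{-n}+2e^{-cn/2}$, which is negligible.

By \eqref{WM} and Markov's inequality, the first condition in \eqref{eq:two} fails with negligible probability. It remains to prove the same for the second condition, at a given $y$.

\medskip\noindent\textbf{Step 3: a small region that screens $y$.}
Let $\ell:=\lceil(\log\log t)^2\rceil$, and call $z$ \textit{bad} if $\Delta(z,B(z,\ell))>e^{-c\ell/2}$. This has probability at most $Ce^{-c\ell/2}$. Sites at mutual distance more than $2\ell+2$ are bad independently. Let $U$ be the connected component of bad sites containing $y$, and let $U'$ be its outer vertex boundary. If $y$ is not bad, put $U=\emptyset$ and $U'=\{y\}$.

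Let $j:=\lceil\log t\rceil$, and suppose that $|U|\geq j(4\ell+5)^d$. Take a maximal subset of $U$ that contains $y$ and whose points are more than $2\ell+2$ apart. It has at least $j$ points, and it is connected by steps of length at most $4\ell+5$. There are at most $(C\ell^d)^j$ sets of size $j$ that contain $y$ and are connected in this sense. Therefore
$$\P_p\big(|U|\geq j(4\ell+5)^d\big)\leq(C\ell^de^{-c\ell/2})^j,$$
which is negligible.

Outside this event, the set $\Lambda:=\bigcup_{z\in U\cup U'}B(z,\ell)$ has size at most $C\ell^{2d}\log t$. No site of $U'$ is bad, and $\Delta(z,\cdot)$ is decreasing in the domain. So under a monotone coupling of $\mu_\Lambda^+$ and $\mu_\Lambda^-$, the two configurations differ on $U'$ with probability at most $|\Lambda|e^{-c\ell/2}$. By the spatial Markov property,
$$\Delta(y,\Lambda)\leq|S||\Lambda|e^{-c\ell/2}=o(n^{-d}).$$

\medskip\noindent\textbf{Step 4: the region mixes by time $t_0$.}
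Let $M:=\lceil|\Lambda|^{1/(d+1)}\rceil\leq N$. Partition the torus by a grid into boxes of side at most $M$. Averaging over translates of the grid shows that one translate cuts at most $2d|\Lambda|/M$ edges in $\Lambda$.

Deleting these edges changes the Gibbs probabilities on $\Lambda$ by a factor of at most $e^{C|\Lambda|/M}$, and the jump rates by a bounded factor. What remains is a product of systems with at most $M^d$ sites, each with spectral gap at least $e^{-CM^d}$. By comparison of Dirichlet forms, the dynamics in $\Lambda$, with any boundary condition, has spectral gap at least
$$\exp\big(-C|\Lambda|^{d/(d+1)}\big)~\geq~t^{-o(1)}.$$
All Gibbs probabilities on $\Lambda$ are at least $e^{-C|\Lambda|}$. So at time $t_0$ this dynamics is within total variation distance $\exp(C|\Lambda|-t^{1-o(1)})$ of equilibrium. By monotonicity, $\psi(y,t_0)\leq\Delta(y,\Lambda)+o(n^{-d})=o(n^{-d})$, as required.
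\end{proof}

\paragraph{Weak mixing for the Ising model.}
Here $\Delta_\eta(x,B)$ equals the magnetization $\langle\sigma(x)\rangle^+_{B,\eta}$. It vanishes if $B=V$, and it is decreasing in $B$, so it suffices to consider balls that are copies of boxes in $\Z^d$.

The magnetization is the probability that $x$ is joined to the boundary in the wired random-cluster model. After averaging over $\eta$, that model is dominated by Bernoulli percolation of density $p(1-e^{-2\beta})$. So \eqref{WM} holds if this density is less than $p_c$.

For the other condition we use a classical concavity argument. As a function of $\vartheta=\tanh J_{yz}$, where $J_{yz}\geq0$ is the coupling on one edge, the magnetization equals
$$\frac{\langle\sigma(x)\rangle+\vartheta\langle\sigma(x)\sigma(y)\sigma(z)\rangle}{1+\vartheta\langle\sigma(y)\sigma(z)\rangle},$$
where the expectations are taken with $J_{yz}=0$. By Griffiths' inequalities this is concave in $\vartheta$. Apply Jensen's inequality to one edge at a time. This bounds the averaged magnetization by that of the undiluted model at the inverse temperature $\beta'$ given by $\tanh\beta'=p\tanh\beta$. If $\beta'<\beta_c(d)$, then the magnetization at the centre of a box of radius $n$ with plus boundary condition is at most $Ce^{-cn}$, by \cite[Theorem 1.2]{DRT}. This gives \eqref{WM}.

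\end{document}
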